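# A short proof of the ergodic Poincaré–Bendixson theorem, without the non-degeneracy hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slijepčević proved that, for a scalar semilinear parabolic equation on the circle or on the line, the union of the supports of all invariant measures projects one-to-one into the plane. On the line he assumed that differences of solutions have a finite density of zeros. We give a short proof that covers both cases and does not need this assumption. A multiple zero forces a nodal domain to end. Stationarity forces a nodal domain that ends to have finite area. An energy estimate shows that no nodal domain has finite area.

## 1. The theorem

We use the setting of [S]. Consider

$$u_t=u_{xx}+g(t,x,u,u_x),\tag{1}$$

where $g$ is continuous, $1$-periodic in $t$ and $x$, locally Hölder in $t$, and locally Lipschitz in $(u,u_x)$. The phase space is $H^{2\alpha}(\mathbb R/\mathbb Z)$ or the uniformly local space $H^{2\alpha}_{\rm ul}(\mathbb R)$, with $3/4<\alpha<1$. Both embed in the space of bounded $C^1$ functions with bounded derivative.

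Let $\mathcal B$ be a closed bounded subset of the phase space that is forward invariant under (1) and invariant under the shift $Su(x)=u(x-1)$. On the line, $\mathcal B$ carries the topology of locally uniform convergence. These are the assumptions (A1–4) of [S]. As there, we use the standard fact that solutions starting in $\mathcal B$ are global and unique and depend continuously on their initial data.

An *invariant measure* is a Borel probability measure on $\mathcal B$ that is invariant under $S$ and under the time-one map $T$. The *ergodic attractor* $\mathcal E$ is the union of the supports of all invariant measures.

**Theorem 1.** *On the circle and on the line, the map*
$$\pi:\mathcal E\to\mathbb R^2,\qquad \pi(u_0)=\big(u_0(0),\,u_0'(0)\big),$$
*is continuous and one-to-one.*

This includes autonomous equations, since a measure invariant under the semiflow is invariant under $T$.

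### Previous results

On the circle, Fiedler and Mallet-Paret [FM] embedded each $\omega$-limit set of an autonomous equation in the plane. Tereščák [T] did the same for time-periodic equations. Recently Cheng, Zhang and Zhou [CZZ] used nested invariant cones to embed each connected component of the Birkhoff centre, again on the circle.

Slijepčević proved Theorem 1 on the circle [S, Theorem 2.1]. He proved it on the line [S, Theorem 2.2] under a *non-degeneracy* hypothesis: for every invariant measure $\mu$ and $\mu\times\mu$-almost every $(u_0,v_0)$, the zeros of $u_0-v_0$ have finite density. Removing this hypothesis is posed as an open problem in [S, §14.1]. To our knowledge, his is the only earlier proof on the line for general $g$.

### What is new

We prove both theorems of [S] by one short argument, and we remove the non-degeneracy hypothesis.

The proof in [S, §§4–7] decomposes the nodal set into curves and defines a flux and a dissipation of zeros. It establishes their continuity and measurability properties and a balance law. It then averages that law, using Birkhoff's theorem, a lemma on non-integrable coboundaries, and reweighted ergodic decompositions.

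None of these steps is needed here. The only specialised result we quote is the classical Sturm theorem, which [S] uses in a finer form. Invariance of the measure is exploited in the single computation (5).

Several ideas are borrowed. Taking the difference of two independent samples comes from [S]. Lemma 1 is a space-time relative of the maximum principle for domains of small measure [BN]. Lemma 2(b) is a classical argument of Nickel [N] and Matano [M]. Computation (5) is the mass transport principle of percolation theory [H, BLPS].

## 2. A linear statement

Let $\mathcal C$ be the space of functions $w(x,t)$ on $\mathbb R^2$ with $w$ and $w_x$ continuous. Give it the topology of locally uniform convergence of $w$ and $w_x$.

Fix $L>0$. Let $\mathcal W\subset\mathcal C$ consist of those $w$ for which $w$ and $w_x$ are bounded, $w_t,w_{xx}\in L^p_{\rm loc}$ for all $p<\infty$, and

$$|w_t-w_{xx}|\le L\big(|w|+|w_x|\big)\quad\text{a.e. in }\mathbb R^2.\tag{2}$$

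A zero of $w$ is *multiple* if $w_x$ also vanishes there, and *simple* otherwise. Theorem 1 will follow by applying the next result to differences of solutions.

**Theorem 2.** *Let $P$ be a Borel probability measure on $\mathcal W$ that is invariant under translations by $\mathbb Z^2$. If $w^*\in\operatorname{supp}P$ has a multiple zero at $(0,0)$, then $w^*(\cdot,0)\equiv0$.*

We use the following standard facts.

**Sturm theorem** (Angenent [A], Chen [C]). *Let $w\in\mathcal W$.*

**(S1)** *If $w(\cdot,t)$ vanishes on an open interval, then $w(\cdot,t)\equiv 0$.*

**(S2)** *Suppose $w$ has no zero on $\{a,b\}\times J$, where $a<b$ and $J$ is an open interval. Then the number $z(t)$ of zeros of $w(\cdot,t)$ in $[a,b]$ is finite and nonincreasing on $J$. If one of these zeros is multiple at time $t$, then $z(t')>z(t'')$ for all $t'<t<t''$ in $J$.*

The extension to the inequality (2) is due to Chen. See also [AV] for (S1), and [L, Theorem A and Remark 1.3] for (S2).

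## 3. Nodal domains

A *nodal domain* of $w$ is a connected component of the open set $\{w\ne0\}\subset\mathbb R^2$. We write $|A|$ for the Lebesgue measure of $A$.

**Lemma 1 (maximum principle for sets of finite area).** *Let $s\le\infty$, and let $G\subset\{t<s\}$ be open with $|G|<\infty$. Let $h\in\mathcal C$ have $h_t,h_{xx}\in L^2_{\rm loc}$ and vanish on $\partial G\cap\{t<s\}$. Suppose that on $G$ the functions $h$ and $h_x$ are bounded and*
$$h>0,\qquad h_t-h_{xx}\le L\big(h+|h_x|\big).$$
*Then $G$ is empty.*

*Proof.* Put $f=h\mathbf 1_G$ on $\{t<s\}$. Near each point, $(h-\varepsilon)^+\mathbf 1_G$ coincides with $(h-\varepsilon)^+$ or with $0$. Letting $\varepsilon\downarrow0$ shows that $f\in H^1_{\rm loc}$ and $\nabla f=\mathbf 1_G\nabla h$. Hence, with $K=L+1$,

$$(f^2)_t-(f^2)_{xx}=2f\,(h_t-h_{xx})-2f_x^2\le 2Lf^2+2Lf|f_x|-2f_x^2\le K^2f^2-f_x^2.\tag{3}$$

Define
$$\ell(t)=|\{x:(x,t)\in G\}|,\qquad E(t)=\int f^2\,dx,\qquad D(t)=\int f_x^2\,dx .$$
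All three are integrable on $(-\infty,s)$, because $|G|<\infty$. We may therefore integrate (3) in $x$, using a cutoff $\chi(x/R)$ and letting $R\to\infty$. In the sense of distributions,
$$E'\le K^2E-D .$$

The slice of $G$ at time $t$ consists of intervals of length at most $\ell(t)$, and $h$ vanishes at their endpoints. So $E\le\ell^2D$ for almost every $t$, by Poincaré's inequality. It follows that
$$E'\le K^2\,\mathbf 1_{\{\ell>1/K\}}\,E .$$

The set $\{\ell>1/K\}$ has measure at most $K|G|$. Gronwall's inequality gives
$$E(t)\le e^{K^3|G|}E(r)\qquad\text{for almost all } r<t<s.$$
The right side is integrable in $r$ over $(-\infty,t)$, so $E(t)=0$ for almost every $t$. Since $h>0$ on the open set $G$, this set is empty. ∎

**Lemma 2.** *Let $\Omega$ be a nodal domain of $w\in\mathcal W$. Then:*

*(a) $\Omega$ has infinite area.*

*(b) For every $s\in\mathbb R$, any two points of $\Omega\cap\{t\ge s\}$ are joined by a path in that set.*

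*Proof.* We may assume that $w>0$ on $\Omega$. Part (a) is Lemma 1 with $h=w$, $G=\Omega$ and $s=\infty$.

For (b), join the two points by a simple polygonal arc in $\Omega$. The arc makes finitely many excursions into $\{t<s\}$. Let $\gamma$ be one of them, with its endpoints included, and let $I\subset\{t=s\}$ be the segment joining these endpoints. It suffices to show that $w>0$ on $I$, for then $I\subset\Omega$ and we can replace $\gamma$ by $I$.

The polygon $\gamma\cup I$ bounds a bounded open set $U\subset\{t<s\}$. Choose $\varepsilon>0$ so small that $h=\varepsilon e^{-Lt}-w$ is negative on $\gamma$. By (2),
$$h_t-h_{xx}\le L\big(|w|-\varepsilon e^{-Lt}+|w_x|\big)\le L\big(|h|+|h_x|\big).$$
So Lemma 1 applies to $G=U\cap\{h>0\}$ and shows that this set is empty. Thus $w\ge\varepsilon e^{-Lt}>0$ on $\overline U$, which contains $I$. ∎

We say that a nodal domain $\Omega$ *ends in* the rectangle $Q=[a,b]\times[s,s']$ if
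$$\emptyset\ne\Omega\cap\{t\ge s\}\subset Q .$$
A nodal domain cannot end in two disjoint rectangles. Indeed, if $s$ is the later of their two initial times, then the nonempty set $\Omega\cap\{t\ge s\}$ would lie in both.

**Lemma 3.** *Let $w^*\in\mathcal W$ have a multiple zero at $(0,0)$, with $w^*(\cdot,0)\not\equiv0$. Then there is a rectangle $Q$ such that every $w\in\mathcal W$ close enough to $w^*$ has a nodal domain that ends in $Q$.*

*Proof.* By (S1) and continuity, there are $a<0<b$ and an open interval $J\ni0$ such that $w^*$ has no zero on $\{a,b\}\times J$. By (S2), multiple zeros occur in $[a,b]$ at only countably many times in $J$. Choose $s<0<s'$ in $J$ avoiding these times, and put $Q=[a,b]\times[s,s']$.

Then $w^*$ has no zeros on the vertical sides of $Q$ and only simple zeros on the horizontal sides. By (S2),

$$n:=\#\{\text{zeros on the bottom of }Q\}>\#\{\text{zeros on the top of }Q\}.\tag{4}$$

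These properties persist for all $w$ close to $w^*$ in $\mathcal C$.

Fix such a $w\in\mathcal W$. Choose points $p_0,\dots,p_n$ on the bottom, from left to right, at which $w$ has alternating signs. Suppose that each $p_i$ is joined to a point $q_i$ on the top by a path in $Q\cap\{w\ne0\}$. Consecutive paths carry opposite signs, so they are disjoint, and therefore $q_i$ lies to the left of $q_{i+1}$. Then $w$ has at least $n$ zeros on the top, contrary to (4).

So some $p_i$ cannot be joined to the top within $Q\cap\{w\neq0\}$. It cannot be joined to a vertical side either, since that side leads to the top. Hence no path in $\{w\ne0\}\cap\{t\ge s\}$ that starts at $p_i$ can leave $Q$. By Lemma 2(b), the nodal domain containing $p_i$ ends in $Q$. ∎

## 4. Proof of Theorem 2

Suppose that $w^*(\cdot,0)\not\equiv0$, and take $Q=[a,b]\times[s,s']$ from Lemma 3. Let $F(w)$ be the union of the nodal domains of $w$ that end in $Q$. By Lemmas 3 and 2(a), $|F(w)|=\infty$ on a neighbourhood of $w^*$. This neighbourhood has positive probability because $w^*\in\operatorname{supp}P$. We obtain a contradiction by showing that $|F(w)|$ has finite expectation.

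First we check measurability. For $A\subset\mathbb R^2$, let $O_A$ be the set of pairs $(w,p)$ such that $p$ is joined to $A$ by a path in $\{w\ne0\}$. This set is open in $\mathcal W\times\mathbb R^2$. With $H=\{t\ge s\}$, the set $\{(w,p):p\in F(w)\}$ equals $O_H\setminus O_{H\setminus Q}$, so it is Borel.

Choose an integer $N>\operatorname{diam}Q$ and put $C=[0,N)^2$. For $k\in N\mathbb Z^2$, let $w_k=w(\cdot+k)$. Then $F(w_k)+k$ is the union of the nodal domains of $w$ that end in $Q+k$. The rectangles $Q+k$ are disjoint, so the sets $F(w_k)+k$ are disjoint. Since $w_k$ has the same law as $w$,

$$\int|F(w)|\,dP=\sum_{k}\int\big|F(w)\cap(C-k)\big|\,dP=\int\sum_k\big|(F(w_k)+k)\cap C\big|\,dP\le N^2.\tag{5}$$

This is the required contradiction. ∎

## 5. Proof of Theorem 1

It remains to pass from initial data to solutions defined for all time. We regard functions on the circle as periodic functions on the line.

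Choose $M$ such that $|u_0|,|u_0'|\le M$ for all $u_0\in\mathcal B$. Let $X\subset\mathcal C$ be the set of distributional solutions of (1) on $\mathbb R^2$ with $|u|,|u_x|\le M$. This set is closed, and $u_t-u_{xx}$ is uniformly bounded on it. The interior estimates for the heat equation [LSU] give uniform local $L^p$ bounds on $u_t,u_{xx}$ for every $p<\infty$, and uniform local Hölder bounds on $u,u_x$. Hence $X$ is compact. Moreover $u-v\in\mathcal W$ for all $u,v\in X$, where $L$ is a Lipschitz constant of $g$ in its last two variables on $[-M,M]^2$.

Every invariant measure $\mu$ has a natural extension $\hat\mu$. This is a $\mathbb Z^2$-invariant probability measure on $X$ under which $u(\cdot,0)$ has law $\mu$. To construct it, start (1) at time $-n$ from a random datum with law $\mu$. By $T$-invariance, the laws of the resulting solutions on $\mathbb R\times(-n,\infty)$, $n=1,2,\dots$, are consistent under restriction. Kolmogorov's extension theorem gives $\hat\mu$. Its invariance follows from that of $\mu$ and the periodicity of $g$.

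The set $\{u(\cdot,0):u\in\operatorname{supp}\hat\mu\}$ is compact in $C^1_{\rm loc}(\mathbb R)$. Its intersection with $\mathcal B$ is therefore closed in $\mathcal B$. This intersection has full $\mu$-measure, so it contains $\operatorname{supp}\mu$.

Now let $\mu,\nu$ be invariant measures, and let $u_0\in\operatorname{supp}\mu$ and $v_0\in\operatorname{supp}\nu$ satisfy $\pi(u_0)=\pi(v_0)$. Choose $u\in\operatorname{supp}\hat\mu$ and $v\in\operatorname{supp}\hat\nu$ that equal $u_0$ and $v_0$ at time $0$. Let $P$ be the image of $\hat\mu\times\hat\nu$ under subtraction. It is a $\mathbb Z^2$-invariant probability measure on $\mathcal W$. Its support contains $u-v$, which has a multiple zero at $(0,0)$. Theorem 2 gives $u_0=v_0$.

Finally, $\mathcal E$ lies in the set $\{u(\cdot,0):u\in X\}$, which is compact in $C^1_{\rm loc}(\mathbb R)$. On this set locally uniform convergence implies $C^1_{\rm loc}$ convergence. Hence $\pi$ is continuous. ∎

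## 6. Two remarks

**The circle alone.** For $x$-periodic functions one can stop at (4), taking $b=a+1$. By the Sturm theorem on the circle, the number $z(t)$ of zeros per period is nonincreasing. The variables $z(-m)$ and $z(m)$ have the same law for every integer $m$, so $z$ is almost surely constant in time. But (4) holds with positive probability, a contradiction.

**Why we use area rather than the balance law.** We have not shown that the density of zeros is always finite, only that this is not needed. The balance law of [S] alone cannot give this conclusion.

As a way to remove non-degeneracy, [S, Conjecture 14.1] proposes the following statement. If $\sigma,\tau$ are commuting probability-preserving maps, and finite measurable functions $\varphi$, $\zeta\ge0$ and $\delta\ge0$ satisfy
$$\varphi\circ\sigma-\varphi+\zeta\circ\tau-\zeta\ge\delta,$$
then $\delta=0$ almost everywhere.

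Scheidegger's river model [Sch] gives a counterexample. Let $\eta(i,j)$, $(i,j)\in\mathbb Z^2$, be independent fair bits, and let the site $(i,j)$ drain into $(i+\eta(i,j),\,j+1)$. Let $\zeta(i,j)$ count the sites that drain through $(i,j)$, including itself. Those in row $j-m$ form an interval. As $m$ increases, its cardinality performs a lazy simple random walk absorbed at $0$. So $\zeta$ is almost surely finite. With $\varphi(i,j)=\eta(i-1,j)\,\zeta(i-1,j)$, we have
$$\varphi(i+1,j)-\varphi(i,j)+\zeta(i,j+1)-\zeta(i,j)=1 .$$
Thus the conjecture fails for the two coordinate shifts, with $\delta\equiv1$. In our proof, the additional information from the equation is Lemma 2(a).

## References

[A] S. Angenent, The zero set of a solution of a parabolic equation, *J. reine angew. Math.* 390 (1988), 79–96.

[AV] G. Alessandrini and S. Vessella, Remark on the strong unique continuation property for parabolic operators, *Proc. Amer. Math. Soc.* 132 (2004), 499–501.

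[BLPS] I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Group-invariant percolation on graphs, *Geom. Funct. Anal.* 9 (1999), 29–66.

[BN] H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, *Bol. Soc. Brasil. Mat.* 22 (1991), 1–37.

[C] X.-Y. Chen, A strong unique continuation theorem for parabolic equations, *Math. Ann.* 311 (1998), 603–630.

[CZZ] X. Cheng, Y. Zhang and D. Zhou, Statistical behavior of systems with nested invariant cones, arXiv:2609.14354.

[FM] B. Fiedler and J. Mallet-Paret, A Poincaré–Bendixson theorem for scalar reaction diffusion equations, *Arch. Rational Mech. Anal.* 107 (1989), 325–345.

[H] O. Häggström, Infinite clusters in dependent automorphism invariant percolation on trees, *Ann. Probab.* 25 (1997), 1423–1436.

[L] B. Lou, The zero number diminishing property under general boundary conditions, arXiv:1809.00309.

[LSU] O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, Amer. Math. Soc., 1968.

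[M] H. Matano, Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, *J. Fac. Sci. Univ. Tokyo Sect. IA Math.* 29 (1982), 401–441.

[N] K. Nickel, Gestaltaussagen über Lösungen parabolischer Differentialgleichungen, *J. reine angew. Math.* 211 (1962), 78–94.

[S] S. Slijepčević, Ergodic attractors and almost-everywhere asymptotics of scalar semilinear parabolic differential equations, arXiv:1608.05540. Numbering refers to the version dated 17 November 2017.

[Sch] A. E. Scheidegger, A stochastic model for drainage patterns into an intramontane trench, *Bull. Int. Assoc. Sci. Hydrol.* 12 (1967), 15–20.

[T] I. Tereščák, *Dynamical systems with discrete Lyapunov functionals*, Ph.D. thesis, Comenius University, 1994.
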